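\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1.08in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\ep}{\mathrm e_p}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Complete mappings of finite fields of given degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A polynomial $f$ is a complete mapping of $\F_q$ if $f$ and $f+X$ both permute $\F_q$. Let $p$ be a large prime and let $Kp/\log\log p\le d<p$, where $K$ is a suitable constant. We prove that $\F_p$ has a complete mapping of degree $d$ if and only if $d$ divides neither $p-1$ nor $p-2$, and we count these mappings asymptotically. More generally, for fixed $t$, a set of $t$ slopes is the set of all $c$ for which $f+cX$ permutes $\F_p$, for some $f$ of degree $d$, if and only if the remainder of $p-1$ modulo $d$ is at least $t$. Thus a bound of Wan, Mullen and Shiue is the only obstruction in this range. Over arbitrary finite fields we prove the conjecture of Allsop and Wanless that almost all orthomorphisms have degree $q-3$. The main tool is an estimate, sharp in the exponent, for the multilinear coefficient of a polynomial whose growth is controlled by Gowers norms.
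\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Complete mappings of given degree}
Let $q$ be a prime power. We represent maps from $\F_q$ to itself by polynomials of degree less than $q$, and for such a polynomial we put
\[
 C(f):=\{c\in\F_q: f+cX\text{ permutes }\F_q\}.
\]

\begin{definition}
The polynomial $f$ is a \emph{complete mapping} if $\{0,1\}\subseteq C(f)$, and an \emph{orthomorphism} if $\{0,-1\}\subseteq C(f)$.
\end{definition}

The map $f\mapsto-f$ exchanges the two notions and preserves the degree. The question of which degrees occur is understood at the two ends of the scale. For $q>3$ the degree is at most $q-3$, by Niederreiter and Robinson \cite{NR} for odd $q$ and by Wan \cite{Wan} for even $q$. Allsop and Wanless \cite{AW} showed that $q-3$ is attained unless $q\in\{2,3,5,8\}$, and conjectured that almost all orthomorphisms attain it. At the other end, Cohen \cite{Cohen} proved the Chowla--Zassenhaus conjecture: a prime field $\F_p$ with $p>(d^2-3d+4)^2$ has no complete mapping of degree $d\ge2$.

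For the degrees in between there is an arithmetic restriction. Let $p$ be prime, let $2\le d\le p-1$, and write
\begin{equation}\label{eq:mr}
 p-1=md+r,\qquad 0\le r<d.
\end{equation}
Every $f\in\F_p[X]$ of degree $d$ satisfies $|C(f)|\le r$. This is the bound of Wan, Mullen and Shiue \cite{WMS}; see Proposition~\ref{prop:obstruction}. We study its converse.

\subsection{Main results}
The integers $m$ and $r$ are always those of \eqref{eq:mr}.

\begin{maintheorem}\label{thm:A}
For every $t\ge1$ there is a constant $K$ such that the following holds for all sufficiently large primes $p$ and all $d$ with
\begin{equation}\label{eq:range}
 \frac{Kp}{\log\log p}\le d\le p-1.
\end{equation}
A set $C\subseteq\F_p$ with $t$ elements equals $C(f)$ for some $f$ of degree $d$ if and only if $t\le r$. In particular, for $d$ as in \eqref{eq:range} with $t=2$, the field $\F_p$ has a complete mapping of degree $d$ if and only if $d\nmid p-1$ and $d\nmid p-2$.
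\end{maintheorem}

It follows that every large prime field has a nonlinear complete mapping of degree $O(p/\log\log p)$. Theorem~\ref{thm:A} is deduced from a count. Let $N_C(p,d)$ be the number of $f\in\F_p[X]$ of degree $d$ with $C\subseteq C(f)$.

\begin{maintheorem}\label{thm:B}
For every $t\ge1$ there is a constant $K$ such that, as $p\to\infty$,
\[
 N_C(p,d)=\bigl(e^{-t(t-1)/4}+o(1)\bigr)\,p^{d+1}\Bigl(\frac{p!}{p^p}\Bigr)^{t}p^{\,tm+\binom t2},
\]
uniformly in the sets $C\subseteq\F_p$ with $t$ elements and in the degrees $d$ satisfying \eqref{eq:range} and $r\ge t$. In particular, the number of complete mappings of such a degree is
\[
 \bigl(e^{-1/2}+o(1)\bigr)\,p!^2\,p^{\,d+2m+2-2p}.
\]
\end{maintheorem}

The factor $p^{tm+\binom t2}$ accounts for those conditions in Hermite's criterion which every polynomial of degree $d$ satisfies. The formula cannot hold for $\sqrt p\le d\le(t-\varepsilon)p/\log p$, where its right side tends to $0$. We do not know whether it holds down to $(t+\varepsilon)p/\log p$.

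Over fields that are not prime there are further forbidden degrees (Remark~\ref{rem:nonprime}), and we do not prove analogues of Theorems~\ref{thm:A} and~\ref{thm:B}. The conjecture of \cite[\S4]{AW}, however, holds for all fields.

\begin{maintheorem}\label{thm:C}
As $q\to\infty$ through prime powers, the proportion of the orthomorphisms of $\F_q$ that have degree $q-3$ is $1-1/q+O(q^{-q/9})$.
\end{maintheorem}

\subsection{Outline of the proofs}
The proportion of polynomials of degree $d$ with $C\subseteq C(f)$ is one coefficient of a generating polynomial $\Phi_d$ in $tp$ variables, and its expected size is about $e^{-tp}$. On the unit torus, $\Phi_d$ is exponentially small except near polynomial phases from an explicit vector space $V$. Near each of these it agrees with a model $G$ that does not depend on $d$. The error in this description is $e^{-\gamma p}$ with $\gamma$ small, which is far larger than the coefficient we want. Cauchy's estimate is therefore of no use.

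Proposition~\ref{prop:coefficient} recovers the missing factor $e^{-tp}$. Every bounded function is the sum of a Gowers-uniform function and a function whose supremum norm is controlled by one of $e^{o(p)}$ linear forms. The uniform part has little effect on our polynomials. They are consequently bounded, on a large polydisc, by a maximum of $e^{o(p)}$ exponentials of linear forms. From such a bound the coefficient can be extracted one variable at a time with little loss (Lemma~\ref{lem:extract}). The coefficient of $G$ is then evaluated by a probabilistic argument.

\subsection{Relation to previous work}
Lidl and Mullen \cite{LM} asked for the number of permutation polynomials of each degree, which is the case $t=1$. Konyagin and Pappalardi \cite{KP1,KP2} obtained asymptotic formulas when at most $0.03983q$ leading coefficients are required to vanish. For complete mappings, low degrees are classified in \cite{NR,SW}, and the binomials of \cite{NR} give degrees $1+(q-1)/\ell$ for small divisors $\ell$ of $q-1$. We know of no earlier asymptotic count of complete mappings by degree, and of no earlier construction of nonlinear complete mappings of degree $o(p)$ valid for all large primes.

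Without a condition on the degree, complete mappings were counted by Eberhard, Manners and Mrazovi\'c \cite{EMM1,EMM2}, who also compare the problem with a truncated expansion around the major arcs. For $t=2$, the sum over $d$ in Theorem~\ref{thm:B} agrees with their formula. For $C=\{0,\pm1\}$ it is consistent with the estimate of Bowtell and Keevash \cite{BK} for toroidal queens.

The product inequality in Lemma~\ref{lem:product}\,(1) is in substance due to Nguyen \cite{Nguyen}. It comes from the study of leakage in Shamir's secret sharing, where Zhang, Wang and Kong \cite{ZWK} also use polynomial phases to treat Reed--Solomon codes of every constant rate. Lemma~\ref{lem:inverse} is a quantitative form of a known inverse theorem \cite{AKKLR,ET}. Lemma~\ref{lem:decomp} combines the duality method of Gowers \cite{Gowers} with random sampling of the kind used by Katz and Trevisan \cite{KT}. The induction in Lemma~\ref{lem:extract} is modelled on Gurvits's lower bound for the same coefficient \cite{Gurvits}. Our hypothesis is not stability but a low-complexity condition in the spirit of Chatterjee and Dembo \cite{CD}.

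\subsection{Organization}
Section~\ref{sec:phases} introduces $\Phi_d$ and $V$, and Section~\ref{sec:gowers} contains the facts about Gowers norms. The coefficient estimate is proved in Section~\ref{sec:coefficient} and applied in Section~\ref{sec:model}. Section~\ref{sec:main} completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:top}, which is independent of the others, proves Theorem~\ref{thm:C}.

\section{The generating polynomial and its phases}\label{sec:phases}

\subsection{The obstruction}
If $g\in\F_p[X]$ has degree less than $2(p-1)$, then $\sum_{x\in\F_p}g(x)$ is minus the coefficient of $X^{p-1}$ in $g$. We use this repeatedly.

\begin{proposition}[Wan, Mullen and Shiue]\label{prop:obstruction}
If $f\in\F_p[X]$ has degree $d$ with $2\le d\le p-1$, then $|C(f)|\le r$.
\end{proposition}

\begin{proof}
Suppose that $c_0,\dots,c_r\in C(f)$ are distinct. Choose $\alpha_i$ such that $\sum_i\alpha_ic_i^j$ is $0$ for $0\le j<r$ and $1$ for $j=r$. Then $g:=\sum_i\alpha_i(f+c_iX)^{m+r}$ is the sum of $\binom{m+r}{r}X^rf^m$ and terms of smaller degree. Since $1\le m+r<p-1$, the polynomial $g$ has degree exactly $p-1$, so $\sum_xg(x)\ne0$. But $\sum_x(f(x)+c_ix)^{m+r}=\sum_yy^{m+r}=0$ for every $i$, a contradiction.
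\end{proof}

\subsection{Notation}
In the rest of Sections~\ref{sec:phases}--\ref{sec:main}, $t$ is fixed, $|C|=t$, $r\ge t$, and $p$ is sufficiently large. Implied constants depend only on $t$. Put
\[
 s:=\lceil3p/d\rceil,\qquad S:=s+t.
\]
By taking $K$ large in \eqref{eq:range}, we make $S/\log\log p$ as small as we please. We may therefore assume that each of the finitely many quantities of size $2^{O(S)}$ occurring below is at most $(\log p)^{1/10}$.

The symbol $\E$ denotes a uniform average, $\|g\|_2^2:=\E|g|^2$, and $\ep(a):=e^{2\pi ia/p}$. We consider tuples $z=(z_c)_{c\in C}$ of functions $\F_p\to\mathbb C$, and a norm of a tuple is the largest norm of a component. Put
\[
 w_x^z(y):=\prod_{c\in C}z_c(y+cx),\qquad \Phi_d(z):=\E_f\prod_{x\in\F_p}w_x^z(f(x)),
\]
where $f$ runs over the polynomials of degree exactly $d$. Let $\Phi_*(z):=\prod_x\E_yw_x^z(y)$ be the same average over all maps $f$. Both are polynomials in the $tp$ variables $z_c(y)$, homogeneous of degree $p$ in each $z_c$. For any polynomial $\Psi$, let $[\Psi]$ be the coefficient of the product of all its variables. Then
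\begin{equation}\label{eq:count}
 N_C(p,d)=(p-1)p^d\,[\Phi_d].
\end{equation}

\subsection{Polynomial phases}
Let $\mathcal P$ be the space of tuples $P=(P_c)_{c\in C}$ of polynomials over $\F_p$ with $\deg P_c<S$ and $P_c(0)=0$. For $P\in\mathcal P$ put
\[
 \widetilde P(X,Y):=\sum_{c\in C}P_c(Y+cX),\qquad \Sigma_P(f):=\sum_{x\in\F_p}\widetilde P(x,f(x)),
\]
and let $V:=\{P\in\mathcal P:\deg_Y\widetilde P\le m\}$. We write $z\,\ep(P)$ for the tuple $(z_c\,\ep(P_c))_c$.

\begin{lemma}[Constant phases]\label{lem:V}
The space $V$ has dimension $tm+\binom t2$, and $\Sigma_P(f)=0$ whenever $P\in V$ and $\deg f=d$.
\end{lemma}

\begin{proof}
The form $\sum_c\alpha_c(Y+cX)^k$ has degree at most $m$ in $Y$ if and only if $\sum_c\alpha_cc^i=0$ for $0\le i<k-m$. The space of solutions has dimension $t$ for $k\le m$, and $\max(0,t+m-k)$ for $k>m$. As $m+t\le S$, summation over $1\le k<S$ gives the dimension. Moreover, every monomial $X^iY^l$ of $\widetilde P$ has $l\le m$ and $i+l\le m+t-1$. Hence $\widetilde P(X,f)$ has degree at most $md+t-1<p-1$.
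\end{proof}

\begin{lemma}[Equidistributed phases]\label{lem:equi}
Let $P\in\mathcal P\setminus V$, and let $T\subseteq\F_p$ with $|T|\le p/(2S)$. For every function $F$ with $|F|\le1$,
\[
 \bigl|\E_f\,\ep(\Sigma_P(f))F(f|_T)\bigr|\le6^{-p}.
\]
\end{lemma}

\begin{proof}
Let $A(X)Y^j$ be the leading term of $\widetilde P$ in $Y$, and let $a:=\deg A$. Then $j\ge m+1\ge2$ and $a+j<S$. Put $E:=jd+a-(p-1)$, so that $E\ge1$. Note that $p/S\le d/3$.

Suppose first that $E<d/4$, and write $f=\sum f_iX^i$. The polynomial $\widetilde P(X,f)-Af^j$ has degree less than $p-1$, so $-\Sigma_P(f)$ is the coefficient of $X^{p-1}$ in $Af^j$. This is a nonzero constant times $f_d^{j-1}f_{d-E}$, plus a function of $f_{d-E+1},\dots,f_d$. Thus $\Sigma_P(f)$ is uniformly distributed. Since $|T|\le d-E$, the lower coefficients make $f|_T$ independent of $(f_{d-E},\dots,f_d)$. The average is therefore $0$.

Suppose now that $E\ge d/4$. Let $k$ be the least integer with $a+jk\ge p-1+p/(4S)$. Then
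\[
 p/S\le k\le d-1,\qquad a+(j-1)k\le p-1-|T|.
\]
Let $\mathcal H$ be the space of polynomials of degree at most $k$ that vanish on $T$. The average is at most $\max_f|\E_{h\in\mathcal H}\,\ep(\Sigma_P(f+h))|$ in absolute value. After $j$ Weyl differencings, the $2^j$-th power of this quantity is bounded by
\[
 \E_{h_1,\dots,h_j\in\mathcal H}\,\ep\Bigl(j!\sum_xA(x)h_1(x)\cdots h_j(x)\Bigr).
\]
This is the probability, over $h_1,\dots,h_{j-1}$, that the sum vanishes for all $h_j$.

Assume that $h_1,\dots,h_{j-1}$ all have degree at least $k-p/(4S^2)$, which fails with probability at most $Sp^{-p/(4S^2)}$. Then $D:=\deg(Ah_1\cdots h_{j-1})$ satisfies $|T|\le p-1-D\le k$. So $\mathcal H$ contains an $h_j$ of degree $p-1-D$, and for it the sum is nonzero. The average is thus at most $(Sp^{-p/(4S^2)})^{2^{-S}}\le6^{-p}$.
\end{proof}

\section{Gowers norms}\label{sec:gowers}
For a function $g$ on a finite abelian group and $h=(h_1,\dots,h_k)$, let $\Delta_hg(y)$ be the product of the values $g(y+\omega\cdot h)$ over $\omega\in\{0,1\}^k$, conjugated when $|\omega|$ is odd. The Gowers norm is given by $\|g\|_{U^k}^{2^k}:=\E_{y,h}\Delta_hg(y)$. We use the following standard facts \cite[Chap.~11]{TV}. These quantities are norms for $k\ge2$, increase with $k$, are multiplicative on tensor products, and are unchanged on multiplication by a polynomial phase of degree less than $k$. If $|g|,|g_j|\le1$ and $g_j$ does not depend on $h_j$, then
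\begin{equation}\label{eq:box}
 \Bigl|\E_h\,g(y+h_1+\dots+h_k)\prod_{j=1}^kg_j(h)\Bigr|\le\|g\|_{U^k}\qquad\text{for every }y.
\end{equation}
Finally, if $\|z\|_\infty\le1$, the generalized von Neumann inequality gives $|\E_{x,y}w_x^z(y)|\le\min_c\|z_c\|_{U^t}$.

\subsection{A product inequality}

\begin{lemma}[Product inequality]\label{lem:product}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $f$ be uniform among the polynomials of degree $d$, or among all maps. If $|w_x|\le1$ for all $x\in\F_p$, then $|\E_f\prod_xw_x(f(x))|\le\prod_x\|w_x\|_{U^s}^{1/s}$.
\item If $\|z\|_\infty\le1$, then $\E_x\|w_x^z\|_{U^s}\le\min_c\|z_c\|_{U^S}$. Consequently $|\Phi_d(z)|$ and $|\Phi_*(z)|$ are at most $\min_c\|z_c\|_{U^S}^{p/s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $\F_p$ into $s$ blocks of size at most $d/2$. Let $B$ be one of them, let $B_1,\dots,B_{s-1}$ be the others, and put $B_s:=\emptyset$. For $h\in\F_p^B$ choose a polynomial $g_{j,h}$ of degree less than $d$ that equals $h$ on $B$ and $0$ on $B_j$. Adding $\sum_jg_{j,h_j}$ to $f$, with independent uniform $h_1,\dots,h_s$, preserves the distribution of $f$. After this substitution the product over $B_j$ does not depend on $h_j$. By \eqref{eq:box} on the group $\F_p^B$, the average is at most $\prod_{x\in B}\|w_x\|_{U^s}$. The geometric mean over the $s$ choices of $B$ gives (1).

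For (2), with $h\in\F_p^s$ and any $c\in C$, we have
\[
 \E_x\|w_x^z\|_{U^s}^{2^s}=\E_h\E_{x,y}\prod_{c'\in C}\Delta_hz_{c'}(y+c'x)\le\E_h\|\Delta_hz_c\|_{U^t}\le\|z_c\|_{U^S}^{2^s}.
\]
The assertions follow from Jensen's inequality, part (1) and the AM--GM inequality.
\end{proof}

\subsection{Functions of nearly maximal norm}

\begin{lemma}[Inverse theorem]\label{lem:inverse}
Let $z\colon\F_p\to\mathbb C$ satisfy $|z|=1$ and $\|z\|_{U^S}\ge1-\varepsilon_1$. Then there are a constant $\mu$ with $|\mu|=1$ and a polynomial $P$ with $\deg P<S$ and $P(0)=0$ such that $\E|z-\mu\,\ep(P)|\le2^{O(S)}\sqrt{\varepsilon_1}$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $\varepsilon:=\E_{y,h}|\Delta_hz(y)-1|\le(2^{S+1}\varepsilon_1)^{1/2}$, where $h\in\F_p^S$. Put $z_h(y):=z(y)/\Delta_hz(y)$, and fix $y$. If $h$ is uniform and $h'$ arises by resampling one coordinate, then $z_h(y)/z_{h'}(y)$ is the value of $\Delta z$ on a uniformly distributed cube. Hence $\E_{h,h'}|z_h(y)-z_{h'}(y)|\le S\varepsilon$ for independent $h,h'$. Choose $g(y)$ of modulus $1$ with $\E_h|z_h(y)-g(y)|\le S\varepsilon$. Then $\E|z-g|\le(S+1)\varepsilon$.

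Fix $y\in\F_p$ and $k\in\F_p^S$, and take independent uniform $h^0,\dots,h^S\in\F_p^S$. For $\nu,\omega\in\{0,1\}^S$ put $h(\nu):=h^0+\sum_j\nu_jh^j$ and $k(\omega):=(k_j+\omega\cdot h^j)_{j=1}^S$. Then
\begin{equation}\label{eq:cubes}
 (y+\nu\cdot k)+\omega\cdot h(\nu)=(y+\omega\cdot h^0)+\nu\cdot k(\omega).
\end{equation}
Each $h(\nu)$ is uniform, and so is $(y+\omega\cdot h^0,k(\omega))$ for $\omega\ne0$. By \eqref{eq:cubes},
\[
 \prod_\nu z_{h(\nu)}(y+\nu\cdot k)^{(-1)^{|\nu|}}=\prod_{\omega\ne0}\Delta_{k(\omega)}z(y+\omega\cdot h^0)^{(-1)^{|\omega|+1}}.
\]
It follows that $|\Delta_kg(y)-1|\le2^S(S+1)\varepsilon$ for \emph{all} $y$ and $k$.

Write $\Delta_kg(y)=e^{i\beta(y,k)}$ with $|\beta|\le2^{S+1}(S+1)\varepsilon$. We may assume that this bound is less than $2^{-S}$, since otherwise the lemma is trivial. By \eqref{eq:cubes},
\[
 \sum_\nu(-1)^{|\nu|}\beta(y+\nu\cdot k,h(\nu))=\sum_\omega(-1)^{|\omega|}\beta(y+\omega\cdot h^0,k(\omega))
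\]
holds modulo $2\pi$, and hence exactly. The mean of $\beta$ is $0$, because reflecting a cube changes its sign. With $b(y):=\E_h\beta(y,h)$, averaging over $h^0,\dots,h^S$ therefore gives $\sum_\nu(-1)^{|\nu|}b(y+\nu\cdot k)=\beta(y,k)$. So $g':=ge^{-ib}$ satisfies $\Delta_kg'=1$ identically, and $\E|z-g'|\le2^{O(S)}\varepsilon$.

Finally, suppose that the $(j+1)$-st multiplicative difference of $g'$ with step $1$ is trivial, where $1\le j<S$. Then the $j$-th is a constant whose $p$-th power is $1$, and division by a suitable $\ep(aX^j)$ makes it trivial. Descending induction on $j$ gives $g'=\mu\,\ep(P)$.
\end{proof}

\subsection{A decomposition}
Put $\Lambda:=p^{2^{-S-2}}$. Then $\log\Lambda\ge\sqrt{\log p}$, so $\log p$ and all quantities of size $\exp(2^{O(S)})$ are $\Lambda^{o(1)}$.

\begin{lemma}[Decomposition]\label{lem:decomp}
Let $1\le R,\delta^{-1}\le\exp(2^{O(S)})$. There is a set $\mathcal N$ of functions $\phi\colon\F_p\to\mathbb C$ with
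\[
 0\in\mathcal N,\qquad\log|\mathcal N|\le p\Lambda^{-1/2},\qquad\E|\phi|\le1,\qquad\|\phi\|_\infty\le\Lambda^{1/20},
\]
such that every function $z$ with $|z|\le R$ can be written as $z=v+u$ with
\[
 \|v\|_\infty\le\rho(z):=\max_{\phi\in\mathcal N}\Re\E\,z\phi,\qquad\|u\|_{U^S}\le\delta.
\]
\end{lemma}

\begin{proof}
Put $\varepsilon:=\frac13(\delta/2R)^{2^S}$. After scaling, we may assume that $|z|\le1/2$, and we need $\|u\|_{U^S}^{2^S}\le3\varepsilon$.

For $|u|\le1$, let $Du(y)$ be the average over $h\in\F_p^S$ of the product defining $\Delta_hu(y)$ with the factor $\omega=0$ omitted. Then $|Du|\le1$ and $\|u\|_{U^S}^{2^S}=\E\,u\,Du$. Choose independent random values $\tilde u(y)\in\{0,\pm\Lambda,\pm i\Lambda\}$ with mean $u(y)$, each nonzero with probability at most $2/\Lambda$. Expand the expectation of $|D\tilde u(y)-Du(y)|^2$ as an average over pairs $(h,h')$. A pair contributes $0$ if the points $\omega\cdot h$ and $\omega\cdot h'$ with $\omega\ne0$ are all distinct. The other pairs have density at most $2\cdot4^S/p$, and each contributes at most $4\Lambda^{2^{S+1}}=4\sqrt p$. By Markov's inequality, some $\tilde u$ has at most $6p/\Lambda$ nonzero values and satisfies $\|D\tilde u-Du\|_2\le\varepsilon$.

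Projecting the values of $D\tilde u$ to the unit disc, we obtain a set $\mathcal D$ of at most $(4p+1)^{6p/\Lambda}$ functions bounded by $1$ such that
\begin{equation}\label{eq:dual}
 \|u\|_{U^S}^{2^S}\le\varepsilon+\max_{D\in\mathcal D}\Re\E\,uD\qquad(|u|\le1).
\end{equation}
Let $k:=\lceil\varepsilon^{-2}\rceil$. Let $\mathcal N$ consist of $0$ and the functions $D'/\E|D'|$, where $D'$ is an average of $k$ elements of $\mathcal D$ and $\E|D'|\ge\varepsilon$. This set has the stated bounds.

Put $\rho:=\rho(z)\in[0,1/2]$ and
\[
 J(D):=\Re\E\,zD-\rho\,\E|D|=\min_{|v|\le\rho}\Re\E(z-v)D.
\]
Every average $D'$ of $k$ elements of $\mathcal D$ has $J(D')\le\varepsilon$; this follows from the definition of $\rho$ if $\E|D'|\ge\varepsilon$, and is trivial otherwise. By random sampling, every $D$ in the convex hull of $\mathcal D$ is within $k^{-1/2}\le\varepsilon$ of such an average in $\|\cdot\|_2$. Hence $J(D)\le2\varepsilon$. The minimax theorem now gives a single $v$ with $|v|\le\rho$ and $\Re\E(z-v)D\le2\varepsilon$ for all $D\in\mathcal D$. Apply \eqref{eq:dual} to $u=z-v$.
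\end{proof}

\section{Extracting the coefficient}\label{sec:coefficient}

\begin{lemma}[One variable at a time]\label{lem:extract}
Let $\mathcal M\subset\mathbb C^n$ be a finite set of vectors $\phi$ with $\sum_i|\phi_i|\le n$ and $\max_i|\phi_i|\le B$. Suppose that the polynomial $\Psi$ satisfies
\[
 |\Psi(z)|\le\max_{\phi\in\mathcal M}\exp\Bigl(\Re\sum_i\phi_iz_i\Bigr)\qquad(|z_1|,\dots,|z_n|\le R).
\]
Then, for every $\beta>0$,
\[
 |[\Psi]|\le\exp\Bigl(\frac nR+\frac{\log|\mathcal M|}{\beta}+\frac{\beta nR^2B^2}2\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\Psi_k(z_{k+1},\dots,z_n)$ be the coefficient of $z_1\cdots z_k$ in $\Psi$. Put $\eta:=\beta R^2B^2/2$ and
\[
 L_k:=\frac1\beta\log\sum_{\phi\in\mathcal M}\exp\Bigl(\beta\sum_{i\le k}(|\phi_i|-1)+\beta\Re\sum_{i>k}\phi_iz_i\Bigr).
\]
We show that $|\Psi_k|\le\exp(L_k+k\eta+k/R)$ on the polydisc. The case $k=0$ follows from the hypothesis. The case $k=n$ gives the lemma, since $L_n\le\beta^{-1}\log|\mathcal M|$.

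Assume the bound for $k-1$, and fix $z_{k+1},\dots,z_n$. Let $L$ be the value of $L_{k-1}$ at $z_k=0$. Give $\mathcal M$ the probability measure proportional to the terms of the sum defining $L$, and let $a$ be the mean of $\phi_k$. Hoeffding's lemma gives $L_{k-1}\le L+\Re(az_k)+\eta$ for $|z_k|\le R$. Thus $F(z_k):=e^{-az_k}\Psi_{k-1}$ is bounded on this disc by $M:=\exp(L+k\eta+(k-1)/R)$. By Cauchy's estimate,
\[
 |\Psi_k|=|aF(0)+F'(0)|\le M(|a|+1/R)\le M\exp(|a|-1+1/R).
\]
Jensen's inequality gives $L_k\ge L+|a|-1$, which completes the induction.
\end{proof}

\begin{definition}
A polynomial $\Psi$ in the variables $z_c(y)$ is \emph{tame} if it is homogeneous of degree $p$ in each $z_c$, and if $|\Psi(v+u)|\le(12R)^{tp}$ whenever
\[
 1\le R\le L,\qquad\|v\|_\infty\le R,\qquad\|u\|_\infty\le L,\qquad\|u\|_{U^S}\le(18L)^{-ts}.
\]
\end{definition}

Tameness is preserved by the substitutions $z\mapsto z\,\ep(P)$ with $P\in\mathcal P$. It is also preserved by linear combinations whose coefficients have absolute sum at most $1$.

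\begin{proposition}[Coefficient estimate]\label{prop:coefficient}
Let $1\le\gamma^{-1}\le2^{O(S)}$. If $\Psi$ is tame and $|\Psi|\le e^{-\gamma p}$ on the unit torus, then $|[\Psi]|\le e^{-tp-\gamma p/2}$.
\end{proposition}

\begin{proof}
Put
\[
 R:=\frac{8t}\gamma,\qquad\theta:=\frac{\gamma}{8(t+1+t\log(12R))},\qquad\lambda_0:=\frac1{2R^2},\qquad\lambda_1:=\lambda_0^{1-1/\theta},
\]
so that $\lambda_0^{1-\theta}\lambda_1^\theta=1$. Let $L:=2R\lambda_1$ and $\delta:=\lambda_1^{-1}(18L)^{-ts}$. Then $\log(1/\delta)\le2^{O(S)}$, so Lemma~\ref{lem:decomp} provides a set $\mathcal N$.

Let $\|z\|_\infty\le R$, and decompose each component to obtain $z=v+u$. With $\rho_c:=\rho(z_c)$ we have $\|v_c\|_\infty\le\rho_c\le R$ and $\|u\|_\infty\le2R$. For $|\lambda|=\lambda_0$, the maximum principle, homogeneity and the inequality $x\le e^{x-1}$ give
\[
 |\Psi(v+\lambda u)|\le e^{-\gamma p}\prod_c(\rho_c+1/R)^p\le M_0:=\exp\Bigl(-tp-\tfrac78\gamma p+p\sum_c\rho_c\Bigr).
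\]
For $|\lambda|=\lambda_1$, tameness gives the bound $M_1:=(12R)^{tp}$. Since $M_0\ge e^{-(t+1)p}$, Hadamard's three circles theorem yields
\[
 |\Psi(z)|\le M_0(M_1/M_0)^\theta\le e^{-tp-3\gamma p/4}\max_{\phi\in\mathcal N^C}\exp\Bigl(\Re\sum_{c,y}\phi_c(y)z_c(y)\Bigr).
\]
Apply Lemma~\ref{lem:extract} to $e^{tp+3\gamma p/4}\Psi$, with $n=tp$, $\mathcal M=\mathcal N^C$, $B=\Lambda^{1/20}$ and $\beta=\Lambda^{-1/4}$. The first term in its exponent is $\gamma p/8$, and the other two add up to at most $p\Lambda^{-1/10}\le\gamma p/8$.
\end{proof}

\section{Comparison with a model}\label{sec:model}

\subsection{The model}
For $\lambda\in\mathbb C$ define the tuple $z^\lambda$ by $z_c^\lambda:=\E z_c+\lambda(z_c-\E z_c)$. Let $\tau\in(0,1/2)$ be a small constant depending only on $t$. We define $G(z)$ to be the sum of the coefficients of $\lambda^j$ in $\Phi_*(z^\lambda)$ over $0\le j\le\tau p$.

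\begin{lemma}[Tameness]\label{lem:tame}
The polynomials $\Phi_d$ and $G$ are tame.
\end{lemma}

\begin{proof}
Homogeneity is clear. Let $1\le R\le L$, $\|v\|_\infty\le R$, $\|u\|_\infty\le L$ and $\|u\|_{U^S}\le W^{-s}$, where $W:=(2L)^t$. The function $r_x:=(w_x^{v+u}-w_x^v)/W$ is bounded by $1$. Expand it into $2^t-1$ products, each containing a factor $u_c$. Lemma~\ref{lem:product}\,(2) then gives $\E_x\|r_x\|_{U^s}\le W^{-s}$. Now expand $\prod_x(w_x^v+Wr_x)$ and apply Lemma~\ref{lem:product}\,(1) to each term. For $\Phi=\Phi_d$ or $\Phi_*$ we get, by the AM--GM inequality and concavity,
\[
 |\Phi(v+u)|\le\prod_x\bigl(R^t+W\|r_x\|_{U^s}^{1/s}\bigr)\le(R^t+1)^p.
\]
This proves that $\Phi_d$ is tame.

For $|\lambda|=1$, the linear map $z\mapsto z^\lambda$ multiplies the norms $\|\cdot\|_\infty$ and $\|\cdot\|_{U^S}$ by at most $3$. If $\|u\|_{U^S}\le(18L)^{-ts}$, we may therefore apply the last bound to $v^\lambda+u^\lambda$, with $3R$ and $3L$ in place of $R$ and $L$. Cauchy's estimate gives $|G(v+u)|\le(p+1)((3R)^t+1)^p\le(12R)^{tp}$.
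\end{proof}

For $z$ on the unit torus, put $\sigma(z):=\max_c\|z_c-\E z_c\|_2$. Note that $|\E z_c|^2=1-\|z_c-\E z_c\|_2^2$.

\begin{lemma}[The model on the torus]\label{lem:G}
There is a constant $\sigma_0\in(0,1/4)$ such that the following holds if $\tau$ is small enough. On the unit torus, $|G(z)-\Phi_*(z)|\le2^{1-\tau p}$ when $\sigma(z)\le\sigma_0$, and $|G(z)|\le2^{1-\tau p}$ otherwise.
\end{lemma}

\begin{proof}
Put $a_c:=\E z_c$, $u_c:=z_c-a_c$ and $\sigma:=\sigma(z)$. For $\sigma\le1/2$ and $|\lambda|=2$ we have
\[
 \Phi_*(z^\lambda)=\prod_ca_c^p\prod_x(1+\epsilon_x),\qquad \epsilon_x:=\sum_{I\subseteq C,\ |I|\ge2}\E_y\prod_{c\in I}\frac{\lambda u_c(y+cx)}{a_c}.
\]
By Cauchy--Schwarz, $\epsilon_x=O(\sigma^2)$. For uniform $(x,y)$, the values $y+cx$ are pairwise independent. Hence the terms with $|I|=2$ have mean $0$ in $x$, and by Cauchy--Schwarz the others have mean $O(\sigma^3)$. From
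\begin{equation}\label{eq:oneplus}
 |1+\epsilon|\le\exp(\Re\epsilon+|\epsilon|^2/2)
\end{equation}
we obtain $|\Phi_*(z^\lambda)|\le\exp(p(-\sigma^2/2+O(\sigma^3)))$. This is at most $1$ if $\sigma\le\sigma_0$ and $\sigma_0$ is small. The coefficient of $\lambda^j$ is then at most $2^{-j}$, which proves the first assertion.

If $\sigma>\sigma_0$ and $|\lambda|=\lambda_0:=\sigma_0^2/(8t)$, then $|\Phi_*(z^\lambda)|\le\prod_c(|a_c|+2\lambda_0)^p\le e^{-\sigma_0^2p/4}$. Thus $|G(z)|\le(p+1)\lambda_0^{-\tau p}e^{-\sigma_0^2p/4}$, which suffices for small $\tau$.
\end{proof}

\subsection{The comparison}

\begin{proposition}[Comparison]\label{prop:compare}
There is $\gamma>0$ with $\gamma^{-1}\le2^{O(S)}$ such that
\[
 [\Phi_d]=|V|\bigl([G]+O(e^{-tp-\gamma p/2})\bigr).
\]
\end{proposition}

\begin{proof}
Put $\Psi(z):=\Phi_d(z)-\sum_{Q\in V}G(z\,\ep(-Q))$. Since $\sum_yQ_c(y)=0$, we have $[\Psi]=[\Phi_d]-|V|[G]$. By Lemma~\ref{lem:tame}, $\Psi/(|V|+1)$ is tame. By Proposition~\ref{prop:coefficient}, it suffices to show that $|\Psi|\le e^{-\gamma p}$ on the unit torus.

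Let $z$ lie on the torus. At most one $Q\in\mathcal P$ satisfies $\sigma(z\,\ep(-Q))\le\sigma_0$. Indeed, let $Q$ do so and let $Q'_c\ne Q_c$. Weil's bound for exponential sums then gives $|\E z_c\ep(-Q'_c)|\le\sigma_0+S/\sqrt p<1/2$. Put $\Phi^\sharp:=\Phi_*(z\,\ep(-Q))$ if such a $Q$ exists and lies in $V$, and $\Phi^\sharp:=0$ otherwise. By Lemma~\ref{lem:G},
\[
 |\Psi(z)|\le|\Phi_d(z)-\Phi^\sharp|+|V|\,2^{1-\tau p}.
\]

Put $\varepsilon_2:=\min(\sigma_0^2/2,\,6^{-2S}/t)$. Choose $\varepsilon_1$, with $\varepsilon_1^{-1}\le2^{O(S)}$, so that the bound in Lemma~\ref{lem:inverse} is at most $\varepsilon_2$. If $\|z_c\|_{U^S}\le1-\varepsilon_1$ for some $c$, then $|\Phi_d(z)|$ and $|\Phi^\sharp|$ are at most $e^{-\varepsilon_1p/s}$ by Lemma~\ref{lem:product}\,(2).

Otherwise, after multiplying each $z_c$ by a constant of modulus $1$, we can write $z=v\,\ep(P)$ with $P\in\mathcal P$ and $\E|v_c-1|\le\varepsilon_2$. Then $\sigma(v)\le\sqrt{2\varepsilon_2}\le\sigma_0$. Thus $\Phi^\sharp=\Phi_*(v)$ if $P\in V$, and $\Phi^\sharp=0$ if $P\notin V$. Put $a_x:=\E_yw_x^v(y)$ and $u_x:=w_x^v-a_x$. Then $|a_x|\le1$, $|u_x|\le2$, $\E u_x=0$ and $\E|u_x|\le2t\varepsilon_2$, and
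\[
 \Phi_d(z)=\sum_{T\subseteq\F_p}\Bigl(\prod_{x\notin T}a_x\Bigr)\,\E_f\,\ep(\Sigma_P(f))\prod_{x\in T}u_x(f(x)).
\]
Any $d$ values of $f$ are independent and uniform. If $|T|>p/(2S)$, we use this for $\lceil p/(2S)\rceil$ points of $T$, and find that the term is at most $2^{|T|}(t\varepsilon_2)^{p/(2S)}\le2^{|T|}6^{-p}$. If $|T|\le p/(2S)$ and $P\notin V$, Lemma~\ref{lem:equi} gives the same bound. If $|T|\le p/(2S)$ and $P\in V$, then $\Sigma_P(f)=0$ by Lemma~\ref{lem:V}. In that case the term vanishes unless $T=\emptyset$, when it equals $\Phi_*(v)$. Hence $|\Phi_d(z)-\Phi^\sharp|\le3^p6^{-p}$.

As $|V|=p^{O(S)}$, we may take $\gamma=\frac12\min(\varepsilon_1/s,\tau\log2)$.
\end{proof}

\section{The coefficient of the model}\label{sec:main}

\subsection{A probabilistic formula}
Put $H(u):=\Phi_*(1+u)$. For $\mathbf j=(j_c)_{c\in C}$, let $H_{\mathbf j}$ be the part of $H$ of degree $j_c$ in each $u_c$, and let $|\mathbf j|:=\sum_cj_c$. Then
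\[
 G(z)=\sum_{|\mathbf j|\le\tau p}H_{\mathbf j}(z-\E z)\prod_c(\E z_c)^{p-j_c}.
\]
Let the $\zeta_c(y)$ be independent copies of $\zeta=2e^{i\theta}$, where $\theta$ has density $(1+\cos\theta)/2\pi$, and let $\bE$ denote expectation over them. We have $\bE\zeta=1$ and $\bE\zeta^k=0$ for $k\ge2$. Hence the expectation of a polynomial in the $\zeta_c(y)$ is the sum of the coefficients of its squarefree monomials. Also, every squarefree monomial of degree $p-j$ in $z_c$ has coefficient $(p-j)!/p^{p-j}$ in $(\E z_c)^{p-j}$. Therefore
\begin{equation}\label{eq:Gcoeff}
 [G]=\Bigl(\frac{p!}{p^p}\Bigr)^t\sum_{|\mathbf j|\le\tau p}b_{\mathbf j}\,\bE H_{\mathbf j}(u),\qquad b_{\mathbf j}:=\prod_c\frac{p^{j_c}(p-j_c)!}{p!},
\end{equation}
where from now on $u_c:=\xi_c-\E_y\xi_c(y)$ and $\xi_c:=\zeta_c-1$. Note that $|u_c|\le4$, $|\xi_c|\le3$, $\bE\xi_c(y)=0$, $\bE\xi_c(y)^2=-1$ and $\bE|\xi_c(y)|^2=3$. For $I\subseteq C$ put
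\[
 \epsilon_{x,I}:=\E_y\prod_{c\in I}u_c(y+cx),\qquad A_I:=\sum_x\epsilon_{x,I},\qquad B_I:=\sum_x|\epsilon_{x,I}|^2.
\]
Then $\epsilon_{x,I}=0$ if $|I|=1$, and $A_I=0$ if $|I|=2$.

\begin{lemma}[Exponential moments]\label{lem:moments}
Let $M$ be the supremum of $|H((\lambda_cu_c)_c)|$ over $|\lambda_c|\le4$. There is an event $\Omega$ of probability at least $1-e^{-\alpha p}$, with $\alpha=\alpha(t)>0$, such that $\bE\,\mathbf 1_\Omega M^2=O(1)$ and $\bE\,\mathbf 1_\Omega e^{|A_I|}=O(1)$ for $|I|\ge3$.
\end{lemma}

\begin{proof}
By \eqref{eq:oneplus}, $\log M$ is at most a constant times $\sum_{|I|\ge3}|A_I|+\sum_{|I|\ge2}B_I$. By H\"older's inequality, it suffices to prove the following for each of these summands $Z$ and each constant $\kappa$: outside an event of exponentially small probability, $e^{\kappa Z}$ has bounded expectation. In this proof $\|\cdot\|$ denotes the Euclidean or the operator norm.

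Let $J\subseteq C$ be nonempty. Let $\ell,\ell'$ be linear forms in $(x,y)$ that are proportional neither to each other nor to any $y+cx$ with $c\in J$. Let $W$ be the $p\times p$ matrix whose entry in position $(\ell(x,y),\ell'(x,y))$ is $p^{-1}\prod_{c\in J}u_c(y+cx)$. Its Hilbert--Schmidt norm is $O(1)$.

The trace of $(WW^*)^2$ is an average of products over rectangles. For all but a proportion $O(1/p)$ of the rectangles, each form $y+cx$ with $c\in J$ takes distinct values at the four corners. As $\bE|\E_y\xi_c(y)|=O(p^{-1/2})$, the trace has expectation $O(p^{-1/2})$. Changing one $\xi_c(y)$ changes it by $O(1/p)$. By McDiarmid's inequality, for any fixed $\eta>0$ we have $\|W\|\le\eta$ outside an event of exponentially small probability.

Let $c'\notin J$, and fix the $\xi_c$ with $c\in J$. Write $\sqrt\kappa\,Wu_{c'}=W'\xi_{c'}$, where $W'$ is $\sqrt\kappa\,W$ times an orthogonal projection. For a standard complex Gaussian vector $g$, Hoeffding's lemma gives
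\[
 \bE_{\xi_{c'}}e^{\kappa\|Wu_{c'}\|^2}=\bE_g\bE_{\xi_{c'}}e^{2\Re\langle g,W'\xi_{c'}\rangle}\le\bE_ge^{18\|W'^*g\|^2}=\det(1-18W'W'^*)^{-1}.
\]
This is bounded in terms of $\kappa$ and $t$ when $\|W\|\le\eta$ and $\eta$ is small in terms of $\kappa$.

Now $B_I=\|Wu_{c'}\|^2$ for $c'\in I$, $J=I\setminus\{c'\}$, $\ell=x$ and $\ell'=y+c'x$. For $|I|\ge3$ and distinct $c',c''\in I$, we have $A_I=\sum_au_{c''}(a)(Wu_{c'})(a)$ with $J=I\setminus\{c',c''\}$, $\ell=y+c''x$ and $\ell'=y+c'x$. Hoeffding's lemma gives $\bE_{\xi_{c''}}e^{\kappa|A_I|}\le4\exp(O(\kappa^2\|Wu_{c'}\|^2))$. Both cases thus follow from the preceding estimate.
\end{proof}

\subsection{The limiting constant}

\begin{lemma}[Averages along lines]\label{lem:lines}
Let $J\subseteq C$ be nonempty, and let $\ell$ be a linear form not proportional to any $y+cx$ with $c\in J$. Put
\[
 D(a):=\E_{\ell(x,y)=a}\prod_{c\in J}(1+u_c(y+cx))-1.
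\]
Then, with probability $1-o(1)$,
\[
 \max_a|D(a)|=o(1),\qquad\sum_aD(a)^2=|J|-1+o(1),\qquad\sum_a|D(a)|^2\le4^t.
\]
\end{lemma}

\begin{proof}
Only the subsets $I\subseteq J$ with $|I|\ge2$ contribute to the expansion of $D(a)$. For a point $Z=(x,y)$ put
\[
 X_Z:=\sum_{I\subseteq J,\ |I|\ge2}\ \prod_{c\in I}\xi_c(y+cx),
\]
and let $D^0(a):=\E_{\ell(Z)=a}X_Z$. Two distinct points have at most one variable $\xi_c(\cdot)$ in common, and none if they lie on the same line $\ell=a$. By Hoeffding's inequality, with probability $1-o(1)$ the averages of all nonempty products of the $\xi_c$ along all these lines are $O(p^{-1/2}\log p)$. Then $D^0=O(p^{-1/2}\log p)$ and $D-D^0=O(p^{-1}\log^2p)$. So we may replace $D$ by $D^0$.

We have
\[
 \sum_aD^0(a)^2=p^{-2}\sum_ZX_Z^2+p^{-2}\sum_{Z_1\ne Z_2,\ \ell(Z_1)=\ell(Z_2)}X_{Z_1}X_{Z_2}.
\]
The first term has mean $\sum_{|I|\ge2}(-1)^{|I|}=|J|-1$ and variance $O(1/p)$. In the mean square of the second term, two pairs $(Z_1,Z_2)$ and $(Z_3,Z_4)$ contribute only if each of the four points shares at least two variables with the other pair. If the pairs lie on the same line, this forces $\{Z_1,Z_2\}=\{Z_3,Z_4\}$. If they lie on different lines, the two lines and $Z_1$ leave $O(1)$ choices for the other points. There are $O(p^3)$ contributions in all, so the mean square is $O(1/p)$. The same argument shows that $\sum_a|D^0(a)|^2$ converges in probability to $\sum_{|I|\ge2}3^{|I|}<4^t$.
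\end{proof}

\begin{proposition}[The main term]\label{prop:main}
If $\tau$ is small enough, then $[G]=(e^{-t(t-1)/4}+o(1))(p!/p^p)^t$.
\end{proposition}

\begin{proof}
In \eqref{eq:Gcoeff} we have $b_{\mathbf j}\le2^{|\mathbf j|}$, and $b_{\mathbf j}\to1$ for fixed $\mathbf j$. The complement of $\Omega$ contributes at most $e^{-\alpha p}\sum_{j\le\tau p}\binom{tp}j8^j$ to the sum, and this is $o(1)$ for small $\tau$. Cauchy's estimate gives $|H_{\mathbf j}(u)|\le4^{-|\mathbf j|}M$. By Lemma~\ref{lem:moments} and dominated convergence, the sum in \eqref{eq:Gcoeff} is therefore $\bE\,\mathbf 1_\Omega H(u)+o(1)$.

Write $H(u)=\prod_x(1+\epsilon_x)$. Here $\epsilon_x$ is the function $D$ of Lemma~\ref{lem:lines} for $J=C$ and $\ell=x$. Thus, with probability $1-o(1)$,
\begin{equation}\label{eq:Hexp}
 H(u)=\exp\Bigl(\sum_x\epsilon_x-\frac{t-1}2+o(1)\Bigr).
\end{equation}
Enumerate $C$ as $c_1,\dots,c_t$. For $2\le k\le t$, let $D_k$ be the function $D$ for $J=\{c_1,\dots,c_{k-1}\}$ and $\ell=y+c_kx$, and put $D_k':=D_k-\E D_k$. Telescoping the product over $C$ gives
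\[
 \sum_x\epsilon_x=\sum_{k=2}^tZ_k,\qquad Z_k:=\sum_au_{c_k}(a)D_k(a)=\sum_a\xi_{c_k}(a)D'_k(a).
\]
The number $p\,\E D_k$ is a sum of terms $A_I$, so it is bounded in probability by Lemma~\ref{lem:moments}. By Lemma~\ref{lem:lines} there is hence an event $\Omega_k$ of probability $1-o(1)$, determined by $\xi_{c_1},\dots,\xi_{c_{k-1}}$, on which
\[
 \max|D'_k|=o(1),\qquad\sum_aD_k'(a)^2=k-2+o(1),\qquad\sum_a|D'_k(a)|^2=O(1).
\]
On this event, $\bE_{\xi_{c_k}}|e^{Z_k}|^2=O(1)$ and
\[
 \bE_{\xi_{c_k}}e^{Z_k}=\prod_a\Bigl(1-\tfrac12D'_k(a)^2+O(|D_k'(a)|^3)\Bigr)=e^{-(k-2)/2}+o(1).
\]
By successive conditioning, $\Xi:=\prod_k\mathbf 1_{\Omega_k}e^{Z_k}$ is bounded in $L^2$, and $\bE\,\Xi\to\exp(-\frac12\binom{t-1}2)$. The difference $\mathbf 1_\Omega H(u)-e^{-(t-1)/2}\Xi$ is bounded in $L^2$, and it tends to $0$ in probability by \eqref{eq:Hexp}. Hence its mean tends to $0$. Since $(t-1)+\binom{t-1}2=\binom t2$, the proposition follows.
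\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:B}}]
We have $p!/p^p\ge e^{-p}$ and $\gamma p\to\infty$, so Propositions~\ref{prop:compare} and~\ref{prop:main} give $[\Phi_d]\sim|V|e^{-t(t-1)/4}(p!/p^p)^t$. Insert this and Lemma~\ref{lem:V} into \eqref{eq:count}. All estimates are uniform in $C$ and $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:A}}]
The condition $t\le r$ is necessary by Proposition~\ref{prop:obstruction}. Suppose that it holds, and choose $K$ so that Theorem~\ref{thm:B} applies to both $t$ and $t+1$. For $c\notin C$, the number $N_{C\cup\{c\}}(p,d)$ is $0$ if $r=t$, and is $O(p^{m+t}p!/p^p)\,N_C(p,d)$ if $r>t$. Summing over $c$, we see that $C(f)=C$ for all but a proportion $o(1)$ of the polynomials counted by $N_C(p,d)$, and this number is positive. Finally, $r\ge2$ if and only if $d$ divides neither $p-1$ nor $p-2$.
\end{proof}

\section{The leading coefficient over arbitrary finite fields}\label{sec:top}
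Let $q>3$ be any prime power, and let $\mathcal K_q$ be the set of complete mappings of $\F_q$. Eberhard, Manners and Mrazovi\'c \cite{EMM2} proved that an abelian group of order $n$ whose Sylow $2$-subgroup is trivial or noncyclic has $(e^{-1/2}+o(1))\,n!^2n^{1-n}$ complete mappings. In particular, $|\mathcal K_q|\ge q^qe^{-2q}$ for large $q$. The change of variables in the next proof is that of the symmetry argument of Green and Tao \cite{GT}.

\begin{lemma}[A character sum]\label{lem:top}
For every nontrivial additive character $\psi$ of $\F_q$,
\[
 \Bigl|\sum_{f\in\mathcal K_q}\psi\Bigl(\sum_xx^2f(x)\Bigr)\Bigr|\le q^q(4/q)^{q/8}.
\]
\end{lemma}

\begin{proof}
The sum is the coefficient of $\prod_yz_0(y)z_1(y)$ in $\prod_x\sum_y\psi(x^2y)z_0(y)z_1(y+x)$. By Cauchy's estimate and the AM--GM inequality, its absolute value is at most $(q\alpha)^q$, where
\[
 \alpha=\bigl|\E_{x,y}\,b(x)z_0(y)z_1(x+y)\psi(x^2y)\bigr|
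\]
for some functions $b,z_0,z_1$ of modulus $1$. Cauchy--Schwarz in $y$ gives
\[
 \alpha^2\le\E_{x,x',y}\,b(x)\overline{b(x')}\,z_1(x+y)\overline{z_1(x'+y)}\,\psi((x^2-x'^2)y).
\]
Substitute $y=w-x-x'$ and fix the best value of $w$. This gives $\alpha^2\le|\E_{x,x'}b_1(x)b_2(x')\psi(xx'^2-x^2x')|$ with $|b_1|=|b_2|=1$. Two more applications of Cauchy--Schwarz yield
\[
 \alpha^8\le\E_{x_1,x_2}\bigl|\E_x\psi\bigl((x_1-x_2)x^2-(x_1^2-x_2^2)x\bigr)\bigr|^2.
\]
For odd $q$ and $x_1\ne x_2$, the inner average is a Gauss sum of modulus $q^{-1/2}$, so $\alpha^8\le2/q$. For even $q$, write $\psi(x)=(-1)^{\operatorname{Tr}(\lambda x)}$ with $\lambda\ne0$, and put $a:=x_1+x_2$. The inner average is then $\E_x(-1)^{\operatorname{Tr}((\lambda a+\lambda^2a^4)x^2)}$, which vanishes for all but at most four values of $a$. Thus $\alpha^8\le4/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:C}}]
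We may work with complete mappings. They have degree at most $q-3$ by \cite{NR,Wan}, and the coefficient of $X^{q-3}$ in $f$ is $-\sum_xx^2f(x)$. By orthogonality and Lemma~\ref{lem:top}, the proportion of $f\in\mathcal K_q$ for which this coefficient vanishes differs from $1/q$ by at most $e^{2q}(4/q)^{q/8}=O(q^{-q/9})$.
\end{proof}

\begin{remark}\label{rem:nonprime}
The criterion of Theorem~\ref{thm:A} fails over $\F_q$ for $q=p^3$ with $p$ odd. If $f\in\mathcal K_q$, then the $(p^2+1)$-st powers of $x$, of $f(x)$ and of $f(x)+x$ each sum to $0$ over $\F_q$. Hence
\[
 \sum_xx^{p^2}f(x)+\Bigl(\sum_xx^pf(x)\Bigr)^{p^2}=0.
\]
If $f$ had degree $q-1-p^2$, the first sum would be nonzero and the second would vanish. This degree therefore does not occur, although it divides neither $q-1$ nor $q-2$.
\end{remark}

\end{document}
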